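# Small gaps between primes by tossing coins

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the main theorems of Goldston, Pintz and Yıldırım's *Primes in Tuples I*, including the numerical statement about 6-tuples. The sieve weight is the conditional expectation of the square of a polynomial in independent coin tosses. Its main terms then follow from orthogonality and one trivial inequality. Apart from the level of distribution of the primes, the only analytic input is Mertens' upper bound.

## 1. Introduction

### 1.1 The theorem

Let $\theta(n)=\log n$ if $n$ is prime and $\theta(n)=0$ otherwise. Put
$$
\Delta(x,q)=\max_{(a,q)=1}\Bigl|\sum_{n\le x,\ n\equiv a\ (q)}\theta(n)-\frac{x}{\varphi(q)}\Bigr|.
$$
The primes have *level of distribution* $\vartheta\in(0,1]$ if, for all $A,\varepsilon>0$,
$$
\sum_{q\le x^{\vartheta-\varepsilon}}\Delta(x,q)\ll_{A,\varepsilon}\frac{x}{(\log x)^A}. \tag{1}
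$$
The Bombieri–Vinogradov theorem [1] says that this holds for $\vartheta=1/2$. A tuple of distinct integers $h_1,\dots,h_k$ is *admissible* if it misses a residue class modulo every prime. Let $p_n$ be the $n$th prime and let $E_r=\liminf_{n\to\infty}(p_{n+r}-p_n)/\log p_n$.

Goldston, Pintz and Yıldırım (GPY) proved the following [5, Theorems 1–3].

* **(A)** If the primes have level $\vartheta>1/2$, there is an explicit $C(\vartheta)$ such that, for every admissible tuple with $k\ge C(\vartheta)$, at least two of the $n+h_i$ are prime for infinitely many $n$. If $\vartheta\ge0.971$, then $k\ge6$ suffices.
* **(B)** Unconditionally, $E_1=0$.
* **(C)** If the primes have level $\vartheta$, then $E_r\le(\sqrt r-\sqrt{2\vartheta})^2$ for $r\ge2$.

We prove all three in the following form.

**Theorem 1.** *Suppose that the primes have level of distribution $\vartheta$, and let $h_1,\dots,h_k$ be admissible.*

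*(a) If $m\ge1$ is an integer and $k\ge2e^{8m/\vartheta}$, then at least $m+1$ of the numbers $n+h_i$ are prime for infinitely many $n$.*

*(b) If $\vartheta\ge0.971$ and $k\ge6$, then at least two of the numbers $n+h_i$ are prime for infinitely many $n$.*

This contains (A). For (B) and (C), apply part (a) with $\vartheta=1/2$, $m=r$, $k=\lceil 2e^{16r}\rceil$ and the admissible tuple $h_i=i\cdot k!$. It gives $\liminf(p_{n+r}-p_n)<\infty$, so $E_r=0$ unconditionally for every $r$.

Since $0,4,6,10,12,16$ is admissible, part (b) gives $\liminf(p_{n+1}-p_n)\le16$ under the Elliott–Halberstam conjecture. The values of $C(\vartheta)$ tabulated in [5] are also recovered; see the remark in §3.

### 1.2 Earlier results and proofs

Theorem 1 is not new. Zhang [14] first proved that bounded gaps occur infinitely often. Maynard [8] and, independently, Tao proved that long admissible tuples infinitely often contain many primes. Maynard's exponent is better than the one in (a). Polymath [12] obtained $\liminf(p_{n+1}-p_n)\le246$. Preprints from 2026 announce 240 [13], 186 [9] and 182 [11], using further machinery.

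The simplest proofs that I know of the qualitative statements fall into three groups.

1. **Contour integration.** The original proof was shortened by Goldston, Motohashi, Pintz and Yıldırım [4], whose version treats 7-tuples but not 6-tuples. Both use double contour integrals and the zero-free region of $\zeta$. For (B) they also use Gallagher's theorem on averages of the singular series.
2. **Selberg diagonalisation.** This is the route of Goldston, Graham, Pintz and Yıldırım [3] and of Maynard [8]. Maynard makes two changes of variables and relates them to each other. He estimates the errors caused by coprimality conditions, and then repeatedly applies an asymptotic formula for sums of multiplicative functions.
3. **Fourier analysis.** The proof of Tao and Polymath [12] expands smooth cutoffs in Fourier integrals and compares an Euler product in $2k$ variables with zeta functions near their pole. It then approximates the test function by sums of products of smooth functions.

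### 1.3 What is new

What is new is the proof. It rests on two devices that I have not found in the literature on this problem.

**Exact independence.** For a large prime $p$, the events $p\mid n+h_1,\dots,p\mid n+h_k$ are mutually exclusive, and hence dependent. This dependence causes the coprimality conditions and correction factors in earlier proofs.

We toss $k$ *independent* coins for each $p$ and let the first head decide which $n+h_i$ is divisible by $p$. We build a square $Z^2$ from the coins, and take as sieve weight its conditional expectation given $n$. The two quadratic forms that arise are exactly diagonal. Positivity carries them back to the integers, with the inequality in the direction we need.

**A grid adapted to the weights.** The test function is usually sampled at the points $\log q/\log R$. We sample it at points whose spacings are the arithmetic weights themselves. The main terms are then Riemann sums by definition, and the bound $\sum_{n<q}1/n\ge\log q$ controls the support.

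As a result, the sieve argument needs no zeta function, Fourier or contour integral, Möbius inversion, singular series, or asymptotic formula for a multiplicative function. It has no off-diagonal terms. We quote only the Bombieri–Vinogradov theorem, as do all the proofs above, and Mertens' bound
$$
\prod_{p\le x}(1-1/p)^{-1}\ll\log x\qquad(x\ge2). \tag{2}
$$

**Borrowed ideas.**

* Proposition 2 is Maynard's criterion [8, Proposition 4.2], which we prove from scratch.
* Step 4 is the positivity argument of [5], credited there to Granville and Soundararajan, with precursors in work of Selberg and Heath-Brown.
* The restriction to a class modulo $W$ is the $W$-trick [6, 8].
* The variables $\psi$ are modelled on Ramanujan sums and Selberg's pseudo-characters. As I recall, similar mean-zero factors also appear in the long-gap construction [10].
* Inequality (6) is classical in Selberg's sieve; compare [7].
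* The coin probabilities are those of sampling without replacement, as in Feller's coupling for random permutations [2].
* The test functions in §3 are simplified versions of those in [8, 12] and [5].

## 2. The sieve

Let $k\ge2$ and $S>0$. Let $F:[0,\infty)^k\to\mathbb R$ be bounded and Riemann integrable, with $F(t)=0$ whenever $t_1+\dots+t_k>S$. Put
$$
I=\int F^2\,dt_1\cdots dt_k,\qquad J_j=\int\Bigl(\int F\,dt_j\Bigr)^2\prod_{i\ne j}dt_i .
$$

**Proposition 2.** *Suppose that the primes have level of distribution $\vartheta$, that $m\ge1$ is an integer, and that*
$$
\vartheta\,(J_1+\dots+J_k)>2mSI .
$$
*Then for every admissible $h_1,\dots,h_k$, at least $m+1$ of the numbers $n+h_i$ are prime for infinitely many $n$.*

*Proof.* Fix $0<\rho<\vartheta/2$ and an integer $w$, larger than $k$ and all $|h_i-h_j|$, such that
$$
\Bigl(1-\frac kw\Bigr)\frac\rho S\sum_jJ_j>mI. \tag{3}
$$
Let $W=\prod_{p\le w}p$. By admissibility and the Chinese remainder theorem, there is a $b$ with $(b+h_i,W)=1$ for all $i$.

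Everything so far is fixed, and implied constants may depend on it. Let $N\to\infty$ and put
$$
R=N^\rho,\qquad P=\prod_{w<p\le R}p,\qquad B=\frac{\varphi(W)}W\cdot\frac{\log R}S .
$$
For a function $f$ of period $P$, let $\langle f\rangle$ be its mean over all $n \bmod P$. Let $\langle f\rangle_j$ be its mean over the $\varphi(P)$ classes with $(n+h_j,P)=1$.

### Step 1. The coins

For each prime $p\mid P$ and each $1\le i\le k$, toss an independent coin $\xi_{p,i}\in\{0,1\}$ with
$$
\Pr(\xi_{p,i}=1)=\frac1{p-i+1}.
$$
Define a random residue $X\bmod P$ as follows, independently for each $p\mid P$.

* If $i$ is the least index with $\xi_{p,i}=1$, put $X\equiv-h_i\pmod p$.
* If there is no such index, choose $X\bmod p$ uniformly from the $p-k$ classes other than $-h_1,\dots,-h_k$.

The classes $-h_i \bmod p$ are distinct because $p>w$. The class $-h_i$ is chosen with probability
$$
\frac{p-1}{p}\cdot\frac{p-2}{p-1}\cdots\frac{p-i+1}{p-i+2}\cdot\frac1{p-i+1}=\frac1p .
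$$
Hence $X$ is uniformly distributed modulo $P$.

Let $T_j$ be the event that $\xi_{p,j}=0$ for all $p\mid P$. By construction, $T_j$ implies $(X+h_j,P)=1$. Moreover
$$
\frac P{\varphi(P)}\Pr(T_j)=\prod_{p\mid P}\frac{p\,(p-j)}{(p-1)(p-j+1)}
\ge\prod_{r=w+1}^\infty\frac{r\,(r-j)}{(r-1)(r-j+1)}=\frac{w+1-j}w\ge1-\frac kw, \tag{4}
$$
since every factor lies in $(0,1]$ and the product over the integers $r$ telescopes.

Given any real function $Z$ of the coins, define the weight
$$
\nu(n)=\mathbb E\bigl[Z^2\bigm| X\equiv n \bmod P\bigr]\ge0 .
$$
Then $\langle\nu\rangle_j=\frac P{\varphi(P)}\mathbb E[Z^2\mathbf 1_{(X+h_j,P)=1}]\ge\frac P{\varphi(P)}\mathbb E[Z^2\mathbf 1_{T_j}]$. Using (4), we obtain
$$
\langle\nu\rangle=\mathbb E[Z^2],\qquad
\langle\nu\rangle_j\ge\Bigl(1-\frac kw\Bigr)\mathbb E[Z^2\mid T_j]. \tag{5}
$$

### Step 2. The choice of $Z$ and the main terms

Let $\mathcal Q$ be the set of squarefree positive integers coprime to $W$. For $q\in\mathcal Q$ put
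$$
g_i(q)=\prod_{p\mid q}\frac1{p-i},\qquad t_i(q)=\frac1B\sum_{r\in\mathcal Q,\ r<q}g_i(r).
$$
For $r\in\mathcal Q$ we have $1/\varphi(r)\le g_i(r)\le1$. Expanding geometric series shows that $\frac W{\varphi(W)}\cdot\frac1{\varphi(r)}$ is the sum of $1/n$ over those $n\ge1$ whose prime factors above $w$ are exactly the primes dividing $r$. Every $n<q$ occurs for some $r<q$. Therefore
$$
t_i(q)\ge\frac S{\log R}\sum_{n<q}\frac1n\ge S\,\frac{\log q}{\log R}. \tag{6}
$$
For each $i$, the points $t_i(q)$ thus start at $t_i(1)=0$ and increase to infinity. They partition $[0,\infty)$, and the interval beginning at $t_i(q)$ has length $g_i(q)/B\le1/B=o(1)$.

For $\mathbf q=(q_1,\dots,q_k)\in\mathcal Q^k$ put
$$
y_{\mathbf q}=F\bigl(t_1(q_1),\dots,t_k(q_k)\bigr).
$$
The $q_i$ are *not* required to be coprime to each other. By (6), $y_{\mathbf q}\ne0$ implies $q_1\cdots q_k\le R$, and then every $q_i$ divides $P$. Define
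$$
\psi_{p,i}=\begin{cases}g_i(p)&\text{if }\xi_{p,i}=0,\\-1&\text{if }\xi_{p,i}=1,\end{cases}
\qquad\qquad
Z=\sum_{q_1,\dots,q_k\mid P}y_{\mathbf q}\prod_{i=1}^k\prod_{p\mid q_i}\psi_{p,i}.
$$
The $\psi_{p,i}$ are independent, and
$$
\mathbb E[\psi_{p,i}]=\frac{(p-i)g_i(p)-1}{p-i+1}=0,\qquad
\mathbb E[\psi_{p,i}^2]=\frac{(p-i)g_i(p)^2+1}{p-i+1}=g_i(p).
$$
So the products belonging to distinct $\mathbf q$ are orthogonal, and
$$
\mathbb E[Z^2]=\sum_{\mathbf q}y_{\mathbf q}^2\prod_ig_i(q_i)=B^k\bigl(I+o(1)\bigr). \tag{7}
$$
The last equality holds because the sum, divided by $B^k$, is a Riemann sum for $I$.

Conditioning on $T_j$ replaces every $\psi_{p,j}$ by the constant $g_j(p)$ and does not affect the other coins. Hence, in the same way,
$$
\mathbb E[Z^2\mid T_j]=\sum_{(q_i)_{i\ne j}}\Bigl(\sum_{q_j}y_{\mathbf q}\,g_j(q_j)\Bigr)^2\prod_{i\ne j}g_i(q_i)=B^{k+1}\bigl(J_j+o(1)\bigr). \tag{8}
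$$
Indeed, opening the square and dividing by $B^{k+1}$ gives a Riemann sum in $k+1$ variables for $F(\dots,t_j,\dots)F(\dots,t_j',\dots)$, whose integral is $J_j$.

### Step 3. From residue classes to integers and primes

Let $\sum^*$ denote summation over $N<n\le2N$ with $n\equiv b\pmod W$. We claim that
$$
{\sum}^*\nu(n)=\frac NW\langle\nu\rangle+o(N),\qquad
{\sum}^*\nu(n)\theta(n+h_j)=\frac N{\varphi(W)}\langle\nu\rangle_j+o(N). \tag{9}
$$

We first write $\nu$ as a combination of progressions to small moduli. Substituting $\psi_{p,i}=g_i(p)-(1+g_i(p))\xi_{p,i}$ gives
$$
Z=\sum_{\mathbf d}\lambda_{\mathbf d}\,\xi_{\mathbf d},\qquad \xi_{\mathbf d}=\prod_i\prod_{p\mid d_i}\xi_{p,i},
$$
where $d_i\mid P$ and $d_1\cdots d_k\le R$. Only the $\mathbf q$ with $d_i\mid q_i$ for all $i$ contribute to $\lambda_{\mathbf d}$. So by (4) and (2),
$$
|\lambda_{\mathbf d}|\le\|F\|_\infty\prod_i\Bigl(\prod_{p\mid d_i}(1+g_i(p))\sum_{r\mid P/d_i}g_i(r)\Bigr)
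=\|F\|_\infty\prod_i\frac1{\Pr(T_i)}\ll(\log N)^k .
$$

Now $\nu(n)=\sum_{\mathbf d,\mathbf e}\lambda_{\mathbf d}\lambda_{\mathbf e}\,\mathbb E[\xi_{\mathbf d}\xi_{\mathbf e}\mid X\equiv n]$. Let $D$ be the least common multiple of all entries of $\mathbf d$ and $\mathbf e$. Then $D\mid P$ and $D\le R^2$. Each $D$ arises from at most $\tau(D)^{2k}$ pairs $(\mathbf d,\mathbf e)$, where $\tau$ is the divisor function.

The quantity $\mathbb E[\xi_{\mathbf d}\xi_{\mathbf e}\mid X\equiv n]$ lies in $[0,1]$. It depends only on $n\bmod D$, because different primes are independent. It vanishes unless every $p\mid D$ divides some $n+h_i$, because any head at $p$ puts $X$ in one of the classes $-h_i \bmod p$. This leaves at most $\prod_{p\mid D}k\le\tau(D)^k$ classes modulo $D$. Therefore
$$
\nu(n)=\sum_{\substack{D\mid P\\ D\le R^2}}\ \sum_{a\bmod D}c_{D,a}\mathbf 1_{n\equiv a\ (D)},\qquad
\sum_{a\bmod D}|c_{D,a}|\ll(\log N)^{2k}\tau(D)^{3k}. \tag{10}
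$$
We also note that, by (2),
$$
K:=\sum_{D\mid P}\frac{\tau(D)^{6k}}D\le\prod_{p\le R}\Bigl(1+\frac1p\Bigr)^{2^{6k}}\ll(\log N)^{2^{6k}} .
$$

Let $f$ be the indicator function of one class $a\bmod D$ in (10). Then $\sum^*f(n)=\frac NW\langle f\rangle+O(1)$. The total error in the first formula of (9) is thus $O((\log N)^{2k}R^2K)$. This is $o(N)$ because $2\rho<1$.

For the second formula there are two cases. If $(a+h_j,D)>1$, then $\langle f\rangle_j=0$. Also $\sum^*f(n)\theta(n+h_j)=0$, since each $n+h_j$ counted exceeds $R$ and has a prime factor at most $R$.

If $(a+h_j,D)=1$, then $\langle f\rangle_j=1/\varphi(D)$, and $n+h_j$ runs through a reduced class modulo $WD$. So in both cases
$$
\Bigl|{\sum}^*f(n)\theta(n+h_j)-\frac N{\varphi(W)}\langle f\rangle_j\Bigr|\le\delta_D:=\Delta(N+h_j,WD)+\Delta(2N+h_j,WD).
$$
Counting all integers in a progression and using (2) gives the trivial bound $\delta_D\ll N(\log N)/D$. By (10) and Cauchy–Schwarz, the total error is
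$$
\ll(\log N)^{2k}\sum_{\substack{D\mid P\\D\le R^2}}\tau(D)^{3k}\delta_D
\ll(\log N)^{2k}\,(KN\log N)^{1/2}\Bigl(\sum_{D\le R^2}\delta_D\Bigr)^{1/2}.
$$
Since $W$ is fixed and $2\rho<\vartheta$, hypothesis (1) bounds the last sum by $O_A(N/(\log N)^A)$ for every $A$. This proves (9).

### Step 4. Conclusion

Combine (5), (7), (8) and (9), and use $B/\varphi(W)=\rho(\log N)/(SW)$. We obtain
$$
{\sum}^*\nu(n)\Bigl(\sum_{j=1}^k\theta(n+h_j)-m\log3N\Bigr)
\ge\frac{NB^k\log N}W\Bigl(\Bigl(1-\frac kw\Bigr)\frac\rho S\sum_jJ_j-mI+o(1)\Bigr).
$$
By (3), this is positive for all large $N$. Since $\nu\ge0$, some $n\in(N,2N]$ satisfies $\sum_j\theta(n+h_j)>m\log3N$. Each term is at most $\log 3N$, so at least $m+1$ of the $n+h_j$ are prime. ∎

## 3. Proof of Theorem 1

### Part (a)

Put $L=\log k$ and $S=k(2L+1)$. Let $f(t)=1/t$ on $[1,k]$ and $f(t)=0$ elsewhere. Then
$$
\int f\,dt=\int tf^2\,dt=L,\qquad c:=\int f^2\,dt=1-\frac1k .
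$$
Take $F(t)=f(t_1)\cdots f(t_k)$ when $t_1+\dots+t_k\le S$, and $F(t)=0$ otherwise. Clearly $I\le c^k\le c^{k-1}$.

A sum of $k-1$ independent random variables with density $f^2/c$ has mean $(k-1)L/c=kL$. By Markov's inequality, it is at most $2kL$ with probability at least $1/2$.

When $\sum_{i\ne j}t_i\le2kL$, the cutoff allows every $t_j\in[1,k]$, so $\int F\,dt_j=L\prod_{i\ne j}f(t_i)$. Hence $J_j\ge\frac12L^2c^{k-1}$, and
$$
\frac{\sum_jJ_j}{SI}\ge\frac{L^2}{4L+2}>\frac{L-1/2}4 .
$$
If $k\ge2e^{8m/\vartheta}$, then $L-1/2>8m/\vartheta$. The ratio then exceeds $2m/\vartheta$, and Proposition 2 applies. ∎

### Part (b)

A subtuple of an admissible tuple is admissible, so we may assume $k=6$. Take $S=1$ and write $u=1-t_1-\dots-t_6$. Let $F=1+13u$ where $u\ge0$, and $F=0$ elsewhere.

Repeated integration gives, for integers $a\ge0$,
$$
\int_{t_i\ge0,\ t_1+\dots+t_s\le1}(1-t_1-\dots-t_s)^a\,dt=\frac{a!}{(a+s)!}. \tag{11}
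$$
If $v=1-\sum_{i\ne j}t_i\ge0$, then $\int F\,dt_j=v+\frac{13}2v^2$. Therefore
$$
I=\frac1{6!}+\frac{26}{7!}+\frac{338}{8!}=\frac{602}{8!},\qquad
\sum_jJ_j=6\Bigl(\frac2{7!}+\frac{78}{8!}+\frac{1014}{9!}\Bigr)=\frac{1240}{8!}.
$$
Since $0.971\cdot1240=1204.04>2\cdot602$, Proposition 2 applies with $m=1$. ∎

**Remark (the constants of GPY).** For general $k$, take $S=1$, $u=1-\sum t_i$, and $F=\sum_\ell b_\ell u^\ell/\ell!$ where $u\ge0$. By (11),
$$
\sum_jJ_j-\frac2\vartheta I=\sum_{\ell,\ell'}b_\ell b_{\ell'}\left[\binom{\ell+\ell'+2}{\ell+1}\frac k{(k+\ell+\ell'+1)!}-\frac2\vartheta\binom{\ell+\ell'}{\ell}\frac1{(k+\ell+\ell')!}\right].
$$
This is exactly the quadratic form in (3.13) of [5]. With a single nonzero coefficient, its positivity is their condition (3.4):
$$
\frac k{k+2\ell+1}\cdot\frac{2\ell+1}{\ell+1}\,\vartheta>1 .
$$
The two tables of $C(\vartheta)$ in [5, §3] are computed from these conditions, so Proposition 2 yields the same values.
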